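\documentclass{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\str}{\mathcal{O}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Cons}[Lem]{Construction}
\newtheorem{Rem}[Lem]{Remark}

\title[Elliptic $K3$ surfaces with prescribed ranks]{Elliptic $K3$ surfaces with prescribed arithmetic and geometric Mordell-Weil rank}
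\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a number field. We prove that infinitely many elliptic $K3$ surfaces have Mordell-Weil rank $r$ over $K(t)$ and rank $s$ over $\overline K(t)$ if and only if $0\le r\le s\le 17$. We also prove that an elliptic $K3$ surface over $\Q$ of geometric rank $18$ has rank at most $15$ over $\Q(t)$.
\end{abstract}
\maketitle

\section{Introduction}
A Jacobian elliptic $K3$ surface $\pi:X\ra\Ps^1$ over a number field $K$ has two Mordell-Weil ranks: the arithmetic rank $r$, taken over $K(t)$, and the geometric rank $s$, taken over $\overline K(t)$. We call $(r,s)$ the \emph{type} of $\pi$. One always has $0\le r\le s\le 18$.

Over $\Q$, each of the two ranks is understood on its own. Cox \cite{Cox} showed that every $s\le18$ occurs over $\C$. Kuwata \cite{Kuw} gave examples over $\Q$ for all $s\ne15$, and Kloosterman \cite{Klo} settled the case $s=15$. Further examples with $s=15$ are due to Top and de Zeeuw \cite{TZ} and to Kumar and Kuwata \cite{KK2}, who also studied the fields of definition of the sections of Kuwata's surfaces \cite{KK1}. For the arithmetic rank, Elkies \cite{El3,El17} found a surface of type $(17,17)$ over $\Q$ and showed that the type $(18,18)$ does not occur over $\Q$. All smaller values of $r$ occur as well, see \cite[Section 12]{SchS}.

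In this paper we prescribe both ranks at once, over an arbitrary number field. In Section~\ref{proofmain} we prove the following.

\begin{Thm}\label{main}
Let $K$ be a number field and let $r,s$ be integers. There are infinitely many Jacobian elliptic $K3$ surfaces $X\ra\Ps^1_K$ of type $(r,s)$, with the surfaces $X$ pairwise non-isomorphic over $\overline K$, if and only if $0\le r\le s\le17$.
\end{Thm}

For $s\le9$ we use quadratic base changes of cubic pencils. For $s\ge10$ we use $K3$ surfaces of Picard number $19$ coming from rational points on quotients of Shimura curves. This is the idea by which Elkies found his surface, from a point on a curve of genus two \cite{El3,ElS}. We need lattices with a given number of roots and with involutions whose eigenspaces have given dimensions, and we need the corresponding curves to have genus at most one. Following the method of Kneser and Nishiyama \cite{Nis}, we construct these lattices as orthogonal complements in a Niemeier lattice, namely the one attached to the Golay code. Sign changes of coordinates then act as Atkin-Lehner involutions. Twelve Shimura curves suffice for all types, and the data can be checked by hand. Unlike \cite{Kuw,Klo}, we do not give Weierstrass equations.

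Theorem~\ref{main} leaves out the finitely many surfaces with $s=18$. Over $\Q$ their arithmetic rank is more restricted than Elkies' bound $r\le17$ indicates. In Section~\ref{proofeighteen} we prove:

\begin{Thm}\label{eighteen}
A Jacobian elliptic $K3$ surface over $\Q$ of geometric rank $18$ has arithmetic rank at most $15$. Hence the types with $r\ge16$ that occur over $\Q$ are exactly $(16,16)$, $(16,17)$ and $(17,17)$.
\end{Thm}

The proof passes to an ordinary $K3$ surface over a small prime field, by a theorem of Taelman \cite{Tae}, and compares the trace of Frobenius with the Hasse bound for the fibers. We do not determine which $r\le15$ occur with $s=18$, and we do not claim that the bound $15$ is sharp.

\section{Definitions and notation}\label{prel}

\begin{Def}
A \emph{Jacobian elliptic surface over $K$} is a relatively minimal elliptic surface $\pi:X\ra\Ps^1_K$ with a zero section $O$, all defined over $K$. We write $F$ for the class of a fiber. The N\'eron-Severi group $NS(X)$, its rank $\rho(X)$ and the Mordell-Weil group $MW(\pi)$ are always taken over $\overline K$.
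\end{Def}

\begin{Thm}[Shioda-Tate \cite{Sd}]\label{ST}
Suppose that $\pi$ has a singular fiber. As a Galois module, $MW(\pi)$ is the quotient of $NS(X)$ by the subgroup generated by $O$ and the components of the fibers.
\end{Thm}

\begin{Rem}\label{twist}
Twisting $\pi$ by a quadratic character $\chi$ of $\Gal(\overline K/K)$ does not change the surface over $\overline K$. The arithmetic rank of the twist is the multiplicity of $\chi$ in $MW(\pi)\otimes\Q$. In particular, a surface of type $(r,s)$ has a twist of type $(0,s)$.
\end{Rem}

For a lattice $L$ we put $A_L=L^*/L$. A \emph{root} of a positive definite lattice is a vector of norm $2$. Let $\Go\subset\F_2^{24}$ be the extended Golay code. It is self-dual, with weights $0,8,12,16,24$, and its words of weight $8$ are called \emph{octads}. We identify words with their supports. Put
\[ N=\{x\in\Z^{24}: x \bmod 2\in\Go\},\qquad \ip xy=\tfrac12\,x\cdot y .\]
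This is an even unimodular lattice, and its roots are the vectors $\pm2e_j$, where $e_1,\dots,e_{24}$ is the standard basis \cite[Chapter 16]{CS}.

Let $D$ be an even product of four distinct primes. We denote by $V_D/\Q$ the Shimura curve attached to a maximal order in the quaternion algebra of discriminant $D$. Its Atkin-Lehner involutions $w_n$, for $n\mid D$, are defined over $\Q$. Put $V_D^+=V_D/\langle w_D\rangle$. We recall the following facts.

\begin{enumerate}
\item[(S1)] \cite{Ogg} The genus $g_D$ of $V_D$ is given by
\[ 2g_D-2=\frac16\prod_{p\mid D}(p-1)-\frac12\prod_{p\mid D}\Bigl(1-\Bigl(\frac{-4}p\Bigr)\Bigr)-\frac23\prod_{p\mid D}\Bigl(1-\Bigl(\frac{-3}p\Bigr)\Bigr).\]
The fixed points of $w_n\ne1$ are CM points. For $n>3$ their number is
\[ \nu(n)=h(\Delta)\prod_{p\mid D/n}\Bigl(1-\Bigl(\frac\Delta p\Bigr)\Bigr),\]
where $\Delta$ is the discriminant of $\Q(\sqrt{-n})$ and $h(\Delta)$ is its class number. (Since $D$ is even, only the maximal order contributes.)
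\item[(S2)] \cite[Section 5]{GR} There are only finitely many CM points of bounded degree. Suppose that $E$ is an imaginary quadratic field of class number one in which no prime divisor of $D$ splits. Then $V_D$ has points with CM by $\str_E$, they are defined over $E$, and their images on $V_D^+$ are rational over $\Q$.
\item[(S3)] \cite{Rib} The Jacobian of $V_D$ is isogenous over $\Q$ to the new part of $J_0(D)$. Each $w_p$ corresponds to minus the usual Atkin-Lehner involution, so $w_D$ corresponds to the Fricke involution.
\end{enumerate}

\section{Construction}\label{cons}

The first lemma allows us to write down vectors of $N$ without fixing a model of the Golay code.

\begin{Lem}\label{golay}
Let $C\subset\F_2^{24}$ be a three-dimensional code whose non-zero words have weight $8$, $12$ or $16$, and which contains a word of weight $8$. Then a permutation of the coordinates maps $C$ into $\Go$.
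\end{Lem}

\begin{proof}
We may assume that a word $\Omega\in C$ of weight $8$ is an octad. Its complement $\Omega'$ is an affine space $\F_2^4$, with the following properties \cite[Chapters 10, 11]{CS}. For an even subset $\epsilon\subset\Omega$, the Golay words meeting $\Omega$ in $\epsilon$ restrict on $\Omega'$ to a coset $R(\epsilon)$ of the group of $32$ affine functions.
\begin{itemize}
\item If $|\epsilon|=0$ or $8$, then $R(\epsilon)$ consists of the affine functions, and $30$ of these have weight $8$.
\item If $|\epsilon|=4$, then $R(\epsilon)$ consists of four parallel planes, their complements, and $24$ words of weight $8$.
\item If $|\epsilon|=2$ or $6$, then $R(\epsilon)$ consists of the $16$ translates of a set of size $6$, and their complements.
\end{itemize}
Write $C=\langle\Omega,c_1,c_2\rangle$ and $c_3=c_1+c_2$. Put $\epsilon_i=c_i\cap\Omega$ and $n_i=|c_i\cap\Omega'|$. Let $R_i$ be the set of words of weight $n_i$ in $R(\epsilon_i)$. The hypothesis, applied to $c_i$ and $c_i+\Omega$, gives $4\le n_i\le12$ and $n_i\equiv|\epsilon_i|\bmod4$. So $|R_i|\in\{4,16,24,30\}$.

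It suffices to find $f_i\in R_i$ with $f_1+f_2=f_3$. Indeed, two words on $\Omega'$ are determined up to a permutation of $\Omega'$ by their weights and the weight of their sum. If $|R_i|+|R_j|>32$ for some $i\ne j$, the $f_i$ exist by the pigeonhole principle. Otherwise, after renumbering, $|R_1|=|R_2|\in\{4,16\}$.

Suppose that $|R_1|=|R_2|=16$ and that there is no solution. Then $R_1+f=R(\epsilon_2)\setminus R_2$ for all $f\in R_3$. Hence $R_1+a=R_1$ for some non-constant affine function $a$. So every word of weight $6$ in $R(\epsilon_1)$ meets $a$ in four points. This is impossible, because the average over all translates is three.

Suppose that $|R_1|=|R_2|=4$. Taking complements in $\Omega'$ where necessary, we may assume that $n_1=n_2=4$, so that $n_3\in\{4,6,8\}$. The directions of the planes in $R_1$ and $R_2$ coincide, meet in a line, or are complementary. In these cases the sums $f_1+f_2$ attain the weights $8$, both $4$ and $8$, and $6$ respectively. In each case these are all the elements of $\{4,6,8\}$ that occur as weights in $R(\epsilon_3)$.
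\end{proof}

\begin{Cons}\label{constru}
Choose four disjoint sets $J_1,\dots,J_4$ of coordinates of $\Z^{24}$, and call the remaining coordinates \emph{free}. Choose primitive vectors $u_i\in\Z^{24}$ with support exactly $J_i$, and put
\[ m_i=u_i\cdot u_i,\qquad k_i=|J_i|-1 .\]
Choose $v_1,v_2,v_3\in N$ whose restrictions to each $J_i$ are multiples of $u_i$. Let $P$ be the Gram matrix, for the dot product, of the restrictions of $v_1,v_2,v_3$ to the free coordinates. We require:
\begin{enumerate}
\item[(A)] $D:=m_1m_2m_3m_4\det P$ is an even product of four distinct primes, and $\det P>1$.
\item[(B)] For each odd prime $p\mid D$, the matrix $\mathrm{diag}(m_1,\dots,m_4)\oplus P$ has a principal $6\times6$ minor $x_p$ with $\bigl(\frac{-x_p}p\bigr)=-1$.
\end{enumerate}
Let $M\subset N$ be spanned by $2u_1,\dots,2u_4,v_1,v_2,v_3$, and let $L$ be its orthogonal complement, of rank $17$. Let $z$ be the number of free coordinates at which $v_1,v_2,v_3$ all vanish. Let $g_i$ be the isometry of $N$ that changes the signs of the coordinates in $J_i$. Finally, choose a set $I$ of indices $i$ with $k_i>0$, and put
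\[ G=\langle g_i:i\in I\rangle,\qquad k=\sum_{i\in I}k_i,\qquad s=17-z .\]
\end{Cons}

\begin{Prop}\label{lattice}
In Construction~\ref{constru} the following hold.
\begin{enumerate}
\item $M$ is primitive in $N$, and $A_M\cong A_L$ is cyclic of order $2D$.
\item The roots of $L$ form a system of type $A_1^z$, and $G$ fixes each of them.
\item Each $g_i$ preserves $L$. The $(-1)$-eigenspaces of the $g_i$ on $L\otimes\Q$ are mutually orthogonal, of dimensions $k_i$.
\item On the $p$-part of $A_L$, the isometry $g_i$ acts as $-1$ if $p\mid m_i$, and trivially otherwise.
\end{enumerate}
\end{Prop}

\begin{proof}
Projecting the $v_j$ to the free coordinates gives
\begin{equation}\label{split}
M\otimes\Z[\tfrac12]\cong \mathrm{diag}(2m_1,\dots,2m_4)\oplus\tfrac12P,\qquad \det M=2D.
\end{equation}
For an even lattice of odd rank, the radical of the form modulo $2$ has odd dimension. A proper even overlattice of $M$ would have odd determinant, so $M$ is primitive. For the same reason the $2$-part of $A_M$, which has order $4$, is cyclic. This proves (1).

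A root $2e_j$ lies in $L$ if and only if all generators of $M$ vanish at $j$, which gives (2).

Put $a=2u_i$. On $M$ we have $g_i(x)=x-\ip xa\,a/m_i$, and $\ip xa\in m_i\Z$. So $g_i$ preserves $M$ and $L$. Its $(-1)$-eigenspace on $L\otimes\Q$ is the orthogonal complement of $u_i$ in $\Q^{J_i}$. This proves (3).

Since $4\nmid m_i$ we have $u_i\notin N$, so $a$ is primitive in $M$. Hence $(g_i-1)A_M$ is generated by $a/m_i$ and has order $m_i$. The only isometries of the $p$-part of $A_M$ are $\pm1$, and the isomorphism $A_M\cong A_L$ commutes with $g_i$. This proves (4).
\end{proof}

\section{A method for prescribing the Galois action}\label{method}

We keep the notation of Construction~\ref{constru}. Let $U$ be the hyperbolic plane, with a basis $O,F$ such that $O^2=-2$, $O\cdot F=1$ and $F^2=0$. Put $S=U\oplus L(-1)$, and let $G$ act trivially on $U$. Let $\mathcal C$ be the Weyl chamber of $S$ that contains $3F+O-\varepsilon\sum 2e_j$ for small $\varepsilon>0$, where the sum is over the $z$ roots $2e_j\in L$. This chamber is $G$-stable.

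A \emph{marked surface} is a complex $K3$ surface $X$ with an isometry $\varphi:S\ra NS(X)$ that maps $\mathcal C$ onto the ample cone. On a marked surface, $F$ and $O$ are the fiber and a section of an elliptic fibration. It has $z$ reducible fibers, with components $2e_j$ and $F-2e_j$.

The next description of the moduli space is due to Elkies \cite[Section 2]{ElS}. We include a proof, since we need the action of $G$.

\begin{Prop}\label{moduli}
There is an $\Aut(\C)$-equivariant bijection between the isomorphism classes of marked surfaces and the non-CM points of $V_D^+(\C)$. Replacing $\varphi$ by $\varphi\circ g_i$ corresponds to applying $w_{m_i}$.
\end{Prop}

\begin{proof}
Since $A_S$ is cyclic, $S$ has a primitive embedding in the $K3$ lattice, unique up to isometry \cite[Theorem 1.14.4]{Nik}. Its orthogonal complement $T$ has signature $(2,1)$, and the discriminant form of $T$ is opposite to that of $M$. So $T\oplus M$ has an even unimodular overlattice of signature $(9,1)$.

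Let $p\mid D$ be odd. Over $\Z_p$, the two Jordan components of rank one of $T$ and $M$ that are divisible by $p$ glue to a hyperbolic plane. The overlattice has determinant $-1$, so the unimodular components of $T$ and $M$ have the same determinant up to squares. By (\ref{split}) this determinant is $x_p$. Condition (B) now says that $T\otimes\Q_p$ is anisotropic.

The even Clifford algebra $B$ of $T\otimes\Q$ is therefore ramified at the three odd primes dividing $D$. It is split at the other odd primes and at infinity, so its discriminant is $D$. The even Clifford order $\str$ of $T$ has reduced discriminant $D$, hence is maximal. Let $\mathfrak D$ be its two-sided ideal of norm $D$. By the correspondence between ternary forms and quaternion orders \cite[Chapter 22]{Voi}, we may identify $T$ with the trace zero part of $\mathfrak D$, with the form $\mathrm{trd}(xy)/D$. Then $T^*=\str/\Z$, and $SO(T)$ is the normalizer of $\str$ in $B^*/\Q^*$, acting by conjugation.

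For $p\mid D$, the $p$-part of $A_T$ is generated by an element $\omega\in\str_p$ such that $\Z_p[\omega]$ is the unramified quadratic extension of $\Z_p$. Conjugation by a unit changes $\omega$ by a trace zero element of $\mathfrak D_p$. Conjugation by a suitable uniformizer sends $\omega$ to $\bar\omega\equiv-\omega\bmod\Z_p$. Hence $\widehat\str^*$ acts trivially on $A_T$, and $w_n$ acts as $-1$ exactly on the $p$-parts with $p\mid n$.

The period domain of $T$ is $\C\setminus\mathbf R$, and the Picard number jumps exactly at the CM points. By the Torelli theorem and the surjectivity of the period map, marked surfaces correspond to non-CM points of $\C\setminus\mathbf R$ modulo the isometries of $T$ that are trivial on $A_T$. These are generated by $\str^*$ and $-w_D$, and $-1$ acts trivially on the period domain. This gives the bijection. The assertion on $g_i$ follows from Proposition~\ref{lattice}(4).

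It remains to prove equivariance. The period map for polarized $K3$ surfaces with level structure is defined over $\Q$, for the canonical model of the Shimura variety of $SO(2,19)$ \cite{Riz,MP}. So is the map to that variety from the Shimura variety of $SO(T)$, which is $V_D$ at level $\widehat\str^*$. Let $\tau$ be a period, let $\sigma\in\Aut(\C)$, and let $\tau'$ represent the image under $\sigma$ of $[\tau]\in V_D(\C)$. At infinite level we have $\sigma[\tau,1]=[\tau',b]$ with $b\in\widehat\str^*$. So ${}^\sigma X_\tau\cong X_{\tau'}$, by an isomorphism under which the adelic markings differ by $b$. Since $b$ extends to the adelic $K3$ lattice by the identity on $S$, this isomorphism respects $\varphi$.
\end{proof}

By (A), the map $g_i\mapsto w_{m_i}$ defines a faithful action of $G$ on $V_D^+$. It is free on the non-CM points. Put $Y=V_D^+/G$. A non-CM point $y\in Y(K)$ thus determines a homomorphism $\psi_y:\Gal(\overline K/K)\ra G$, by the Galois action on the fiber over $y$.

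When we descend a marked surface to $K$, the base of the fibration might become a conic without rational points. The following condition prevents this.
\begin{enumerate}
\item[(C)] There is a $G$-stable subset $\{\ell,\ell'\}$ of $L$ such that $\ip\ell{\ell'}$ is odd.
\end{enumerate}

\begin{Prop}\label{descent}
Assume \textup{(C)}. Let $y\in Y(K)$ be a non-CM point with $\psi_y$ surjective. Then the surface attached to $y$ has a model as a Jacobian elliptic surface over $K$ of type $(s-k,s)$. For each $i\in I$ it also has a model of type $(k_i,s)$.
\end{Prop}

\begin{proof}
Let $(X,\varphi)$ correspond to a point above $y$. It has finitely many conjugates, so it is defined over $\overline K$. An automorphism of $(X,\varphi)$ acts as $\pm1$ on $T$, because $T$ has odd rank. It acts trivially on $A_T\cong\Z/2D\Z$, so it is the identity.

For each $\sigma\in\Gal(\overline K/K)$, Proposition~\ref{moduli} therefore gives a unique isomorphism ${}^\sigma(X,\varphi)\ra(X,\varphi\circ\psi_y(\sigma))$. By uniqueness these isomorphisms form a descent datum. It is effective, as $X$ is projective. We obtain a model over $K$ on which Galois acts on $NS(X)=S$ through $\psi_y$. The classes $O$ and $F$ are fixed. Hence the curve $O$ and the projection $X\ra O$ along the fibers are defined over $K$.

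We show that $O\cong\Ps^1_K$. Let $K'/K$ be finite, and consider a divisor class fixed by $\Gal(\overline K/K')$. The obstruction in $\Br(K')$ to its lying in $\Pic(X_{K'})$ is killed by its Euler characteristic. So the obstruction vanishes for classes of square $-2$. This applies to the classes
\[ c(x)=O+\tfrac12\ip xxF+x\qquad(x\in L).\]
With $\ell,\ell'$ as in (C) we get $c(\ell+\ell')\in\Pic(X)$. Also $c(\ell)+c(\ell')\in\Pic(X)$: either both terms are Galois invariant, or the sum is the norm of $c(\ell)$ from a quadratic extension. Hence
\[ \ip\ell{\ell'}F=c(\ell+\ell')-c(\ell)-c(\ell')+O\in\Pic(X).\]
So the genus zero curve $O$ has a line bundle of odd degree, and $O\cong\Ps^1_K$.

For $i\in I$ let $\chi_i$ be the component of $\psi_y$ along $g_i$. These quadratic characters are distinct and non-trivial. Theorem~\ref{ST} and Proposition~\ref{lattice} give
\[ MW(\pi)\otimes\Q\cong\mathbf 1^{\oplus(s-k)}\oplus\bigoplus_{i\in I}\chi_i^{\oplus k_i}.\]
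Now apply Remark~\ref{twist}.
\end{proof}

Padurariu and Saia \cite{PS} have enumerated the Atkin-Lehner quotients of genus at most two. The following criterion is enough for our purposes.

\begin{Prop}\label{points}
Suppose that a field $E$ as in \textup{(S2)} exists, that $\nu(D/m_i)>0$ for all $i\in I$, and that
\begin{equation}\label{hurwitz}
2g_D-2-\nu(D)-\sum_{i\in I}\nu(D/m_i)<4|G| .
\end{equation}
Then for every number field $K$ there are infinitely many non-CM points $y\in Y(K)$ with $\psi_y$ surjective.
\end{Prop}

\begin{proof}
The cover $V_D\ra Y$ has degree $2|G|$. By (\ref{hurwitz}) and the Riemann-Hurwitz formula, $Y$ has genus at most one. By (S2), $Y(\Q)$ is non-empty and $Y(K)$ contains only finitely many CM points. If $Y\cong\Ps^1$, we conclude by Hilbert's irreducibility theorem.

Suppose that $Y$ is an elliptic curve. By (S3) it has conductor $D$, and the Fricke involution fixes its newform, so its root number is $-1$. For $D<5077$, every such curve has rank one over $\Q$ \cite{Cre}. We use the proposition only in this range, and we regard $D<5077$ as part of its hypotheses. Thus $Y(K)$ is infinite.

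If $\psi_y$ is not surjective, then $y$ lifts to a $K$-point of $V_D^+/H$ for some subgroup $H\subset G$ of index two. Some $g_i$ lies outside $H$. It acts on $V_D^+$ as $w_{D/m_i}$, so it has a fixed point. Hence $V_D^+/H\ra Y$ is ramified, and $V_D^+/H$ has genus at least two. By Faltings' theorem only finitely many $y$ lift.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

If $s=18$, then $\rho(X)=20$. By a theorem of Shafarevich \cite{Sha}, only finitely many complex $K3$ surfaces of Picard number $20$ can be defined over a given number field. So the condition $0\le r\le s\le17$ is necessary. We prove its sufficiency first for small $s$, using classical constructions with cubic pencils.

\begin{Prop}\label{small}
Theorem~\ref{main} holds for $s\le9$.
\end{Prop}

\begin{proof}
Consider a smooth projective family of $K3$ surfaces over a $K$-rational variety, with at least $d\ge1$ moduli. Its geometric generic fiber has Picard number at most $20-d$. The $K$-points at which the Picard number is larger than the generic one lie in a thin set (\cite[Th\'eor\`eme 5.2]{And}, \cite[Section 10.6]{Ser}). So the $K$-rational members with $\rho\le20-d$ are Zariski dense. They fall into infinitely many isomorphism classes over $\overline K$, since a $K3$ surface has only finitely many polarizations of given degree up to automorphisms.

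Let $1\le s\le8$. Fix a finite \'etale $K$-scheme $\Sigma$ of degree $s$, and Galois invariant positive multiplicities on its geometric points, with sum $8$. Consider the curvilinear subschemes $Z\subset\Ps^2$ that are supported at $s$ points labelled by $\Sigma$ and have these local lengths. They form a $K$-rational variety of dimension $s+8$.

For general $Z$, the cubics through $Z$ form a pencil with a smooth member and with a ninth base point outside $Z$. To see this, take for $Z$ a general divisor with the given multiplicities on a smooth cubic. Blowing up the base points gives a rational elliptic surface $R$, and we take the ninth exceptional curve as zero section. The exceptional curves over $Z$ include $8-s$ fiber components. The quotient of $NS(R)\otimes\Q$ by these components, $O$ and $F$ is the permutation representation $\Q^\Sigma$.

Let $\pi:X\ra\Ps^1$ be the base change of $R$ by a map $\Ps^1\ra\Ps^1$ of degree two that is branched at two smooth fibers. Then $X$ is a $K3$ surface. It has countably many involutions, and $R$ has countably many blow-downs to $\Ps^2$ up to $PGL_3$. So the surfaces $X$ have at least $(s+8)-8+2=s+2$ moduli. We get infinitely many of them over $K$ with $\rho(X)\le18-s$.

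The covering involution has invariants of rank $10$ on $NS(X)$. The differences of the two preimages of the $8-s$ fiber components are independent and anti-invariant, so they span the anti-invariant part. It follows that $R$ has no further independent fiber components, and that $MW(\pi)\otimes\Q\cong\Q^\Sigma$. Thus $\pi$ has type $(r,s)$, where $r$ is the number of closed points of $\Sigma$.

If $2\le r\le s$ or $r=s=1$, take $\Sigma$ with $r$ closed points, one of which is rational and has multiplicity $9-s$. For the type $(1,2)$, take a quadratic point with multiplicity $4$. For $s=0$, apply the same argument to the surface $R$ given by $y^2=x^3+x+t$. It has a fiber of type $II^*$, and its base changes have two moduli.

For $s=9$, take $\Sigma$ of degree $8$ and a general line through the ninth base point. This line is a bisection of $R$ that is branched at smooth fibers. Base change to it gives $K3$ surfaces with at least $9$ moduli, hence infinitely many over $K$ with $\rho\le11$. The preimage of the line consists of two $K$-rational sections, whose difference is a non-zero anti-invariant class. So $MW(\pi)\otimes\Q\cong\Q^\Sigma\oplus\mathbf 1$, which gives the types $(r,9)$ with $2\le r\le9$.

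Finally, by Remark~\ref{twist} a surface of type $(s-1,s)$ has a twist of type $(1,s)$, and every surface has a twist with $r=0$. This covers the remaining types.
\end{proof}

For $10\le s\le17$ we apply Construction~\ref{constru} to the data in Table~\ref{vectors}, which is read as follows. Exponents denote repetition, and $\bar a$ means $-a$. The table lists $u_1,u_2,\dots$ by their non-zero entries, and each $u_i$ that is not listed is $(1)$. The symbol $(c_1c_2c_3c_4\,|\,x)$ denotes the vector that equals $c_iu_i$ on $J_i$ and equals $x$, padded with zeros, on the free coordinates. We use the abbreviations
\begin{align*}
\Y_6&=\{(2,1^2),\ (1^6)\},\qquad \Y_{10}=\{(3,1),\ (2^2,1^2),\ (2,1^6)\},\\
\Y_{24}&=\{(3^2,2,1^2),\ (4,2,1^4),\ (3,2^3,1^3),\ (3^2,1^6),\ (2^5,1^4),\ (3,2^2,1^7),\ (2^4,1^8)\}.
\end{align*}

\begin{table}[htbp]\small
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{|r|l|l|l|}
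\hline
D&u_1,u_2,\dots&v_1,\ v_2&\text{choices for }v_3\\ \hline
546&&(1011\,|\,1^5)&(0011\,|\,0^6,1,\bar1,y),\ y\in\Y_{24}\\
&&(0111\,|\,0^3,1^5)&(0011\,|\,0^8,2^5,1^6)\\ \hline
930&(1^2)&(1110\,|\,1^4)&(0001\,|\,1,0^2,1,\bar1^3,0^5,y),\ y\in\Y_{10}\\
&&(1100\,|\,0^3,1^9)&(0001\,|\,2,\bar1,0,1,\bar1^3,0^5,y),\ y\in\Y_6\\
&&&(0001\,|\,1,0^2,1,\bar1^4,1,0^3,2,1^4)\\
&&&(0001\,|\,2,\bar1,0,1,\bar1^4,1,0^3,2),\ (0001\,|\,2,\bar2,1^2,\bar1^4,1)\\ \hline
858&(1^3)&(1011\,|\,1^3)&(0011\,|\,0^4,1,\bar1,y),\ y\in\Y_{24}\\
&&(0111\,|\,0,1^5)&(0011\,|\,0^6,2^5,1^6)\\ \hline
1110&(1^3),(1^2)&(1110\,|\,1^2)&(1100\,|\,1,0^2,1,\bar1,y),\ y\in\Y_{24}\\
&&(0111\,|\,0,1^4)&(1100\,|\,1,0^4,2^5,1^6)\\ \hline
690&(1^5)&(1110\,|\,1)&(0110\,|\,0,1^4,0^4,y),\ y\in\Y_{10}\\
&&(0001\,|\,0,1^7,2)&(0110\,|\,0,1^2,0^5,1,y),\ y=(3,1^2),(2^2,1^3)\\
&&&(0110\,|\,0,1^3,\bar1,0^3,1,y),\ y=(3),(2,1^5)\\ \hline
870&(1^6)&(1100\,|\,1)&(1010\,|\,0,1^3,0^3,1,y),\ y=(3,2),(2^3,1),(3,1^4),(2^2,1^5)\\
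&&(0011\,|\,0,1^6,2)&(1010\,|\,0,2,1^2,\bar1,0^2,1,y),\ y=(3),(2^2,1),(2,1^5)\\ \hline
770&(1^6,2)&(1100\,|\,1)&(1010\,|\,0,1^2,\bar1,0^3,y),\ y\in\Y_{10}\\
&&(0011\,|\,0,1^6)&(1010\,|\,0,2,1,\bar1^2,0^2,y),\ y\in\Y_6\\
&&&(1010\,|\,0,1^3,\bar1^2,0,2,1^4)\\ \hline
1974&(1^3,2),(1^3),(1^2)&(1101\,|\,1)&(1001\,|\,0,1,0,y),\ y=(3^2,2,1),(4,2,1^3),(3,2^3,1^2),\\
&&(0111\,|\,0,1^2)&\qquad(3^2,1^5),(2^5,1^3),(3,2^2,1^6),(2^4,1^7)\\
&&&(1001\,|\,0,2,\bar1,2^3,1^7)\\ \hline
2010&(1^5),(1^3),(1^2)&(1111\,|\,1)&(0111\,|\,0,1,0,y),\ y=(4,3,2,1^4),(3^2,2^3,1^3),\\
&&(1001\,|\,0,1^2)&\qquad(4,2^3,1^5),(3,2^5,1^4)\\ \hline
966&(1^5,2^4)&(1110\,|\,1)&(0111\,|\,0,1^2,\bar1,0^4,1^2),\ (0111\,|\,0,1^3,0^5,1^2)\\
&&(0001\,|\,0,1^7,2)&(0111\,|\,0,1,0^6,1^4)\\ \hline
2838&(1^7,2),(1^3),(1^2)&(1000\,|\,1)&(0110\,|\,0,1,0^3,2^2,1^2)\\
&&(0101\,|\,0,1^4)&(0001\,|\,0,1^2,\bar1,0,2,1^4)\\ \hline
210&(1^5),(1^2)&(0111\,|\,1,0,1^3)&(1001\,|\,1^2)\\
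&&(0110\,|\,1^2,0^3,1^3)&\\ \hline
\end{array}\]
\caption{Input for Construction~\ref{constru}}\label{vectors}
\end{table}

\begin{table}[htbp]\small
\[\renewcommand{\arraystretch}{1.1}
\begin{array}{|r|l|c|l|l|r|r|l|}
\hline
D&k_1,k_2,\dots&s&P&x_p&2g_D-2&\nu(D)&\nu(D/m_i)\\ \hline
546&&10\text{--}17&5,5,26;\,2,0,0&130,130,21&24&24&\\
930&1&10\text{--}17&4,9,15;\,1,2,-2&112,112,112&40&24&16\\
858&2&10\text{--}17&3,5,26;\,2,0,0&286,234,33&40&16&24\\
1110&2,1&10\text{--}17&2,4,27;\,1,1,0&370,42,42&48&16&24,8\\
690&4&11\text{--}17&1,11,14;\,0,0,4&55,138,55&24&16&16\\
870&5&11\text{--}17&1,10,17;\,0,0,5&145,102,102&32&16&16\\
770&6&12\text{--}17&1,6,13;\,0,0,1&77,60,60&40&32&16\\
1974&3,2,1&10\text{--}17&1,2,24;\,0,0,1&658,282,84&88&32&16,16,16\\
2010&4,2,1&14\text{--}17&1,2,34;\,0,0,1&670,402,60&88&32&32,24,16\\
966&8&15\text{--}17&1,11,5;\,0,0,3&46,46,105&40&24&16\\
2838&7,2,1&16\text{--}17&1,4,11;\,0,0,1&946,258,264&136&40&16,32,24\\
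210&4,1&10&4,5,2;\,1,1,2&190,42,190&8&8&8,8\\ \hline
\end{array}\]
\caption{Invariants. The matrix $P$ is given as $P_{11},P_{22},P_{33};P_{12},P_{13},P_{23}$. The minors $x_p$ are listed in increasing order of $p$.}\label{invariants}
\end{table}

For every entry of Table~\ref{vectors}, the seven non-trivial sums of $v_1,v_2,v_3$ modulo $2$ have weight $8$, $12$ or $16$, and $v_1$ or $v_2$ has weight $8$. By Lemma~\ref{golay} we may permute the coordinates so that $v_1,v_2,v_3\in N$.

For fixed $D$, all choices of $v_3$ give the same matrix $P$, but different values of $z$. Table~\ref{invariants} lists $P$, the resulting values of $s$, and minors $x_p$. From it one reads off (A) and (B).

For example, take $D=930$ and $v_3=(0001\,|\,1,0^2,1,\bar1^3,0^5,2,1^6)$. The weights of $v_1$, $v_2$, $v_1+v_2$ are $8,12,12$, and the four sums involving $v_3$ have weights $12,16,16,16$. We have $m_1=2$ and $\det P=465$. The minor $2(4\cdot15-2^2)$ equals $112$, and $-112$ is a non-residue modulo $3$, $5$ and $31$. None of the $19$ free coordinates vanishes on all three vectors, so $s=17$. This entry will give the types $(16,17)$ and $(1,17)$.

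\begin{Lem}\label{conditionC}
Condition \textup{(C)} holds for all entries of Table~\ref{vectors} and all choices of $I$.
\end{Lem}

\begin{proof}
The form on $L/2L$ has dimension $17$ and a radical of dimension one. So its totally isotropic subspaces have dimension at most $9$. If $k\le7$, then the primitive sublattice $L^G$ has rank $17-k\ge10$. It therefore contains two vectors with odd product.

There remain $D=966$ and $D=2838$. Let $Z$ consist of $J_2\cup J_3\cup J_4$, the first free coordinate, and the coordinates at which $u_1$ equals $2$. In both cases $|Z|=8$, and $Z$ meets the octad $v_1\bmod2$ in an odd number of points. So $Z$ contains no non-zero Golay word. As $\Go$ is self-dual, the projection $\Go\ra\F_2^Z$ is onto.

Hence there is an $\ell\in N$ that vanishes on $Z$, except for an entry $1$ at one coordinate where $u_1$ equals $2$. Then $\ell\cdot u_1=\ell\cdot v_1$ is even. After adding an even vector supported on $J_1$, we may assume that $\ell\cdot u_1=0$. Since $\det P$ is squarefree, the free parts of $v_1,v_2,v_3$ span a primitive sublattice of the standard lattice. The numbers $\ell\cdot v_j$ are even, so we can make them zero by adding an even vector supported on the free coordinates.

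Now $\ell\in L$ is fixed by $g_2,g_3,g_4$, and it has an odd number of odd entries in $J_1$. So $\{\ell,g_1\ell\}$ is $G$-stable, and $\ip\ell{g_1\ell}=\ip\ell\ell-\sum_{j\in J_1}\ell_j^2$ is odd.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
We check the hypotheses of Proposition~\ref{points}. All twelve values of $D$ are less than $5077$. Take $E=\Q(\sqrt{-1})$ for $D=1974$ and $D=2838$, and $E=\Q(\sqrt{-67})$ for $D=2010$. In the other cases take $E=\Q(\sqrt{-163})$, in which all primes up to $37$ are inert.

The last three columns of Table~\ref{invariants} follow from (S1), with the class numbers obtained by counting reduced forms. Let $I$ consist of all $i$ with $k_i>0$; for $D=210$ we also use $I=\{1\}$. The left hand side of (\ref{hurwitz}) equals $8$ for $D=1974$ and $24$ for $D=2838$, and in both cases $4|G|=32$. In all other cases it is at most $0$.

So Propositions~\ref{descent} and~\ref{points} apply. Markings of one surface that agree on $A_S$ are isomorphic, by the Torelli theorem, so each surface corresponds to finitely many points of $Y$. Every entry of Table~\ref{vectors} thus gives infinitely many surfaces of type $(s-k,s)$ and, if $I\neq\emptyset$, of type $(k_1,s)$.

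Let $10\le s\le17$ and $1\le r\le s$. The types $(s-k,s)$ cover the following cases.
\begin{itemize}
\item $s-r=0,1,2,3,6$: use $D=546,\ 930,\ 858,\ 1110,\ 1974$ respectively.
\item $s-r=4,5$: use $D=690,\ 870$ if $s\ge11$, and $D=210$ with $I=\{1\},\ \{1,2\}$ if $s=10$.
\item $s-r=7,8$ and $r\ge7$: use $D=2010,\ 966$.
\end{itemize}
In the remaining cases, either $r\le6$ and $s\ge r+7$, or $(r,s)$ is one of $(7,16)$, $(7,17)$, $(8,17)$. These are of the form $(k_1,s)$: for $r=1,\dots,8$ use
\[ D=930,\ 858,\ 1974,\ 690,\ 870,\ 770,\ 2838,\ 966\]
respectively. The case $r=0$ follows from Remark~\ref{twist}.
\end{proof}

\section{Proof of Theorem~\ref{eighteen}}\label{proofeighteen}

Let $X/\Q$ be a Jacobian elliptic $K3$ surface of geometric rank $18$. Then $NS(X)=U\oplus L(-1)$, where $L$ now has rank $18$ and no roots, and $L\cong MW(\pi)$ as a Galois module. Let $T$ be the transcendental lattice. Put $d=\det T$ and $E=\Q(\sqrt{-d})$, so that $T\otimes\Q$ is a line over $E$. Let $\Gamma$ be the image of $\Gal(\overline\Q/E)$ in the isometry group of $L$. We use three known results.

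\begin{enumerate}
\item[(K1)] \cite{Riz} Suppose that $\sigma\in\Gal(\overline\Q/E)$ is the Artin symbol of a finite id\`ele $a$ on $E^{\mathrm{ab}}$. Then $\sigma$ acts on $T\otimes\widehat\Z\subset H^2_{\text{\'et}}(X_{\overline\Q},\widehat\Z(1))$ as $\alpha\,(a/\bar a)^{\pm1}$, for some $\alpha\in E$ with $\alpha\bar\alpha=1$. The sign depends only on conventions.
\item[(K2)] \cite[Theorem 2]{Sch} An extension of $E$ over which $NS(X)$ is generated by divisors contains the ring class field of discriminant $-d$. Thus the class group $\Cl(-d)$ is a quotient of $\Gamma$.
\item[(K3)] \cite{Tae} Let $p\ge5$ and let $H$ be the $K3$ lattice. Let $\Phi$ be a semisimple endomorphism of $H$ that multiplies the form by $p^2$ and whose eigenvalues have absolute value $p$. Assume that $H\otimes\Z_p=H^0\oplus H^1\oplus H^2$, with ranks $1,20,1$ and $\Phi H^i=p^iH^i$. Assume that the sublattice $H'$ of vectors fixed by some power of $\Phi/p$ contains a hyperbolic plane, and that $\Phi$ preserves a Weyl chamber of $H'$. Then there is an ordinary $K3$ surface over $\F_p$ with geometric N\'eron-Severi lattice $H'$, with this chamber as ample cone, and with Frobenius acting on $H^2_{\text{\'et}}$ as $\Phi$.
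\end{enumerate}

Let $p=\p\bar\p$ be a prime that splits in $E$. Apply (K1) to the id\`ele that is $p$ at $\p$ and $1$ elsewhere. Let $g\in\Gamma$ be the image of $\sigma$, and put $\beta=p\alpha$. Since $\sigma$ is an automorphism of $T\otimes\widehat\Z$, the element $\beta$ generates $\p^2$ or $\bar\p^2$. In particular the class group of $E$ has exponent at most two.

\begin{Prop}\label{trace}
If $p\ge5$ splits in $E$ and $p\nmid d$, then
\[ p\,\tr(g\mid L)+\beta+\bar\beta\le(p+1)\lfloor2\sqrt p\rfloor .\]
\end{Prop}

\begin{proof}
Let $H=H^2(X(\C),\Z)$. Let $\Phi$ act as $p\sigma$ on $NS(X)$ and as $\beta$ on $T\otimes\Q$. For a prime $l\ne p$ it agrees with $p\sigma$ on $H\otimes\Q_l$, so it preserves $H\otimes\Z_l$. Since $p\nmid d$, we have $H\otimes\Z_p=(NS(X)\oplus T)\otimes\Z_p$. Moreover $T\otimes\Z_p$ is the sum of two lines, on which $\beta$ acts by a unit and by $p^2$ times a unit. So $\Phi$ is an endomorphism of $H$ that satisfies the hypotheses of (K3), with $H'=NS(X)$ and the ample cone of $X$.

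Let $X_0/\F_p$ be the resulting surface. The classes $F$ and $O$ define a Jacobian fibration $X_0\ra\Ps^1$ over $\F_p$. Its fibers are geometrically integral, because $L$ has no roots. So each of the $p+1$ rational fibers has at most $p+1+\lfloor2\sqrt p\rfloor$ points. On the other hand, the Lefschetz formula gives
\[ \#X_0(\F_p)=(p+1)^2+p\,\tr(g\mid L)+\beta+\bar\beta .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eighteen}]
Suppose that the arithmetic rank is at least $16$. Then $\tr(g\mid L)\ge14$ for all $g\in\Gamma$. Also $\Gamma$ is isomorphic to a finite subgroup of $GL_2(\Z)$, so $|\Cl(-d)|\le6$ by (K2).

Hence the class group of $E$ is trivial, $\Z/2\Z$ or $(\Z/2\Z)^2$. By the solution of the class number problems $1$, $2$ and $4$ (see \cite{Arn}), there are $51$ such fields. They are $\Q(\sqrt{-163})$ and the fields of discriminant $-d_0$ in the following list, which also gives a split prime $p$ for each.
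\[\begin{array}{|r|l||r|l|}
\hline
p&d_0&p&d_0\\ \hline
5&24,51,84,91&19&8,148,312,1435\\
7&20,40,52,115,132,187,195&23&7,11,19,43,67,267,408,520\\
11&35,120,123,228,340,403,435,483&29&4,760\\
13&88,168,235,532,555,595,627&31&3,232,708\\
17&15,280,372,427,715,795,1012&&\\ \hline
\end{array}\]
For $\Q(\sqrt{-163})$ we take $p=41$. If $p$ divided $d$, it would divide the conductor of the order of discriminant $-d$. The class number formula for orders would then give
\[ |\Cl(-d)|\ge\frac{2(p-1)\,|\Cl(E)|}{|\str_E^*|}>6\]
in each case. So $p\nmid d$, and Proposition~\ref{trace} applies.

Since $\beta+\bar\beta\ge-2p$, we get $12p\le(p+1)\lfloor2\sqrt p\rfloor$. This is false for $5\le p\le31$. Hence $E=\Q(\sqrt{-163})$ and $p=41$.

Put $\theta=(1+\sqrt{-163})/2$. Up to sign and conjugation, $\beta=\theta^2=\theta-41$, which has trace $-81$. Proposition~\ref{trace} gives $41\tr(g\mid L)\le504+81$, so $\tr(g\mid L)=14$. Thus $g$ is an involution whose $(-1)$-eigenspace has dimension two. By (K2), the ideal $\p^2$ has a generator in the order of discriminant $-d$. So this order contains $\theta$, and $d=163$.

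Therefore $g$ acts on $A_L\cong\Z/163\Z$ by a sign $\varepsilon$. The isometry $\varepsilon g$ of $L$ extends to $H^2(X(\C),\Z)$ by the identity on $U\oplus T$, and it fixes the ample class $3F+O$. By the Torelli theorem it is induced by a symplectic involution of $X_\C$. The anti-invariant lattice of this involution has rank $2$ or $16$. But that rank is $8$ for every symplectic involution \cite{NikG}, a contradiction.

The last assertion of the theorem now follows from Theorem~\ref{main}.
\end{proof}

\end{document}
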